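\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\be}{\mathbf e_1}
\newcommand{\bw}{\mathbf w}

\title[Optimal vanishing dissipation limit]{Optimal vanishing dissipation limit to shock-free planar Riemann solutions for the three-dimensional compressible Navier--Stokes--Fourier equations}
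\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Wang and Wang justified the vanishing dissipation limit of the three-dimensional Navier--Stokes--Fourier equations to a planar rarefaction wave, with the rate $\ep^{1/6}|\ln\ep|^2$. We justify the limit for every planar Riemann solution made of two rarefaction waves and a contact discontinuity without shear, each of arbitrary strength. The rate is $\ep^{1/2}$, and we show that no family of solutions converges faster at the edge of a fan. The limit is stable under three-dimensional disturbances of size $\ep^{5/4}$. Disturbances supported away from the initial discontinuity may have the size $\ep^{1/2}$ of the rate itself. The proof uses viscous rarefaction profiles that send no waves towards the contact, and an energy estimate in which the entropy carries the weight $\ep$ near the contact and the weight $1$ in the fans.
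\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting ideal gas in $\Omega=\mathbb R\times\mathbb T^2$ obeys the Navier--Stokes--Fourier equations
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho v)=0,\\
(\rho v)_t+\dv(\rho v\otimes v)+\nabla p=\ep\dv\mathbb S,\\
(\rho E)_t+\dv(\rho Ev+pv)=\ep\kappa\Delta\theta+\ep\dv(\mathbb Sv).
\end{cases}
\end{equation}
Here $U=(\rho,v,\theta)$ consists of density, velocity and temperature, and
\[
p=R\rho\theta,\qquad E=\frac{R\theta}{\gamma-1}+\frac{|v|^2}2,\qquad \mathbb S=\mu(\nabla v+\nabla v^\top)+\lambda\dv v\,\mathbb I .
\]
The constants $\gamma>1$, $R,\mu,\kappa>0$ and $\lambda\ge-2\mu/3$ are fixed, and $\ep>0$ tends to zero. We write $x=(x_1,x')$ and $v=(v_1,v')$.

For $\ep=0$ we obtain the Euler equations, with the planar Riemann data
\begin{equation}\label{RD}
U_0^r(x)=(\rho_\pm,v_{1\pm},0,0,\theta_\pm),\qquad \pm x_1>0 .
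\end{equation}
In several dimensions, planar rarefaction waves are unique among bounded entropy solutions \cite{CC,FKV}, whereas solutions with shocks need not be \cite{CDK}. It is therefore natural to ask which planar Riemann solutions are limits of \eqref{NS} in a way that survives three-dimensional disturbances.

In one dimension the limit was justified for rarefaction waves in \cite{Xin,JNS}, for contact discontinuities in \cite{Ma}, and for their superposition in \cite{HWY1,HJW}. Li, Wang and Wang treated a planar rarefaction wave of arbitrary strength, first for two-dimensional isentropic flow \cite{LWW2} and then for \eqref{NS} \cite{LWW}. They obtained the rate $\ep^{1/6}|\ln\ep|^2$ on finite time intervals away from $t=0$, and left planar contacts and shocks open. A rarefaction wave adjacent to vacuum is studied in \cite{HLWX}.

More recent results concern single weak waves in $\mathbb R^3$. Duan, Huang, Li and Xu \cite{DHLX} proved decay to a weak rarefaction wave at the rate $t^{-11/25}$, and $t^{-12/25}$ for their planar solution. By scaling, these give the rates $\ep^{11/25}$ and $\ep^{12/25}$. Gong, He, Liu and Wang \cite{GHLW}, using the stability theorem of \cite{HLWuX}, obtained the limit to a weak contact discontinuity; there a disturbance of fixed shape may have amplitude of order $\ep^{3/2}$. A weak shock is treated in \cite{Wa}.

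This paper treats composite waves with no restriction on their strength. There are two main difficulties.

First, the entropy gradient in a contact layer is of size $\ep^{-1/2}$. The relative entropy method of \cite{LWW} then gives only a growth factor $\exp(C\ep^{-1/2})$. We give the entropy the weight $\ep$ in a cone around the contact and correct the velocity by the heat flux. This is the mechanism of Alazard's low Mach number estimates \cite{Al}, and a small entropy weight also appears in \cite{HLWuX}. In the fans we keep the usual weight, so that the expansion has a good sign.

Second, this estimate needs a pressure gradient $O(\sqrt\ep)$ near the contact and a very accurate profile. We construct one by matched expansions in the spirit of \cite{Il}. The leading term at the edge of a fan is a Hopf--Cole solution of Burgers' equation, as in \cite{HN}. The first outer correction plays the role of the hyperbolic wave of \cite{HWY2,LWW}. However, we solve from the contact outwards, so that no wave leaves a fan on its inner side.

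We now describe the limit. The self-similar solution $U^r(x_1/t)$ with data \eqref{RD} is called \emph{shock-free} if it consists of a $1$-rarefaction wave, a contact discontinuity and a $3$-rarefaction wave, with no vacuum. Any of the three waves may be trivial. The two middle states have a common pressure $p_*$, a common velocity $v_*$, and temperatures $\theta_*^\pm$. By a Galilean transformation we take $v_*=0$.

\begin{theorem}\label{T1}
Let $U^r$ be shock-free and let $T>0$. There are smooth planar data $\bar U_0^\ep(x_1)$, with $\bar U_0^\ep-U_0^r\to0$ in $L^2(\Omega)$, that have the following property. For every $\zeta\in C_c^\infty(\Omega\setminus\{x_1=0\};\mathbb R^5)$ there are $\ep_0,c_*,C>0$ such that, if $\ep<\ep_0$ and
\begin{equation}\label{data}
U^\ep(0)=\bar U_0^\ep+\sqrt\ep\,\zeta+\zeta^\ep,\qquad
\sum_{|\alpha|\le4}\ep^{\alpha_1}\|\p^\alpha\zeta^\ep\|_{L^2(\Omega)}\le c_*\ep^{5/4},
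\end{equation}
then \eqref{NS} has a unique classical solution with
\[
U^\ep-\bar U_0^\ep\in C([0,T];H^4),\qquad \nabla(v^\ep,\theta^\ep)\in L^2(0,T;H^4).
\]
For $0<t\le T$ and all $x\in\Omega$ it satisfies
\begin{equation}\label{rate}
\begin{aligned}
|(p^\ep,v^\ep)-(p^r,v^r)|&\le C\frac{\sqrt\ep}{t},\\
|(\rho^\ep,\theta^\ep)-(\rho^r,\theta^r)|&\le C\frac{\sqrt\ep}{t}+C|\theta_*^+-\theta_*^-|\,e^{-|x_1|/\sqrt\ep}.
\end{aligned}
\end{equation}
\end{theorem}

No choice of data gives a better rate.

\begin{theorem}\label{T2}
Let $x_1=y_0t$ be an edge of a nontrivial fan of $U^r$. Let $\mathcal O=\{t'\le t\le t'',\ |x_1/t-y_0|\le d_0\}$, where $0<t'<t''$ and $d_0>0$. There is $c>0$ such that, for all small $\ep$, every classical solution $U$ of \eqref{NS} in $\mathcal O$ satisfies $\sup_{\mathcal O}|U-U^r|\ge c\sqrt\ep$.
\end{theorem}

\begin{remark}
For a single rarefaction wave, \eqref{rate} replaces the rate of \cite[Theorem 1.1]{LWW} by the optimal one. The proof in \cite{LWW} allows a disturbance of fixed shape to have amplitude $\ep^{17/12}|\ln\ep|^{-7/2}$, against $\ep^{5/4}$ or $\ep^{1/2}$ here. It needs only $H^2$ data and permits shorter transverse wavelengths, so its class of disturbances is not contained in ours.
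\end{remark}

\begin{remark}
No smallness is required of $\zeta$. The solution contains a term $\sqrt\ep\,\Phi_1$ with $\Phi_1$ linear in $\zeta$, so this amplitude saturates \eqref{rate}. Such a disturbance bends the contact layer by an amount comparable to its thickness.
\end{remark}

\begin{remark}
We do not treat shocks, vacuum or jumps of $v'$. As in \cite{LWW}, the data are well prepared and $T$ is finite. We have not proved that the amplitude $\sqrt\ep$ is admissible for disturbances that touch the plane $x_1=0$.
\end{remark}

Section 2 constructs the solution profile. Section 3 reduces Theorem \ref{T1} to an a priori estimate, which is proved in Section 4. Section 5 proves Theorem \ref{T2}.

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\ep$. Constants may depend on $U^r$, $T$ and $\zeta$. The letter $q$ denotes an unspecified power of a logarithm, $\|\cdot\|$ is the $L^2$ norm, $\be=(1,0,0)$, and
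\[
y=x_1/t,\qquad \beta=(\gamma-1)/\gamma .
\]
A subscript $x$ on a planar function means $\p_1$. Except in Subsections 2.1 and 2.2, $h=\sqrt\ep$.

\section{Construction of the Solution Profile}

\subsection{Preliminaries}
We use the unknown $W=(P,v,\vt)=(\ln p,v,\ln\theta)$. Put $D=\p_t+v\cdot\nabla$, $L=\mu\Delta+(\mu+\lambda)\nabla\dv$ and $G=(\kappa\Delta\theta+\mathbb S:\nabla v)/p$. Then \eqref{NS} reads
\begin{equation}\label{N}
\cN_\ep(W):=\begin{pmatrix}
DP+\gamma\dv v-(\gamma-1)\ep G\\
Dv+R\theta\nabla P-\ep\rho^{-1}Lv\\
D\vt+(\gamma-1)\dv v-(\gamma-1)\ep G
\end{pmatrix}=0 .
\end{equation}
Write $\cN_0(W)=\p_tW+\sum A_j\p_jW$, and let $B$ be the coefficient of $-\ep\p_1^2W$.

The matrix $A_1$ has the simple eigenvalues $\lambda_\pm=v_1\pm c$, where $c=\sqrt{\gamma R\theta}$. Its right and left eigenvectors $r,l$ are proportional to $(\pm\gamma/c,\be,\pm(\gamma-1)/c)$ and $(\pm c/\gamma,\be,0)$. We normalize them by $\nabla\lambda_\pm\cdot r=l\cdot r=1$. When $v'=0$,
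\begin{equation}\label{nu}
lA_2r=lA_3r=0,\qquad \nu:=lBr=\frac1{2\rho}\Big(2\mu+\lambda+\frac{(\gamma-1)^2\kappa}{\gamma R}\Big)>0 .
\end{equation}

We use the standard polyhomogeneous form of matched expansions; see \cite{Gr}. Fix finitely many points $y_j$, called \emph{layers}, and a small parameter $h$. Near $y_j$ put $d=|y-y_j|$ and $z=(y-y_j)/h$. A function is \emph{of type} $|z|^i$ if, as $z\to\pm\infty$, it has a termwise differentiable expansion in $|z|^{i'}\ln^q|z|$ with integers $i'\le i$. Type $d^i$ is defined likewise as $d\to0$, with $i'\ge i$.

Let $\cA^{k,n}$ be the class of polyhomogeneous functions on the half plane $\{(y,h):h\ge0\}$ blown up at the points $(y_j,0)$, with integer powers and logarithms, of \emph{inner order} $k$ and \emph{outer order} $n$. Such a function has inner and outer expansions
\[
f\sim\sum_{i\ge k}h^if_i(z,\ln h),\qquad f\sim\sum_{i\ge n}h^if^i(y,\ln h),
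\]
with coefficients polynomial in $\ln h$. On each side of a layer both come from one double expansion in $d^i|z|^{-i'}$ and logarithms, with $i\ge k$ and $i'\ge n$. The orders may differ between layers and between the intervals separating them, and $n=\infty$ means rapid decay. We use the following facts.

\begin{itemize}
\item $|f|\lesssim(d+h)^{k-n}h^n|\ln h|^q$. Orders add under products, and $\p_y$ lowers only the inner order, by one.
\item $f_k$ is of type $|z|^{k-n}$ and $f^n$ is of type $d^{k-n}$. If one of them vanishes, the corresponding order increases by one.
\item Conversely, for functions of these types, $h^kf_k$ cut off to small $d$, and $h^nf^n$ cut off to $|z|\ge1$, belong to $\cA^{k,n}$.
\end{itemize}

\subsection{A viscous rarefaction wave without inward radiation}
In this subsection $\ep=1$, $h=t^{-1/2}$ and $\tau=\ln t$. Let $\Gamma(y)$, $0<y_-\le y\le y_+$, be a nontrivial $3$-fan. Thus $\lambda_+(\Gamma(y))=y$ and $\Gamma'=r$. The layers are the edges $y_\pm$, and $\nu_j,r_j,l_j$ denote values at $\Gamma(y_j)$. Put
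\[
F(z)=-2\frac{d}{dz}\ln\int_z^\infty e^{-s^2/4}ds,\qquad F_\mp(z)=\pm\sqrt{\nu_\mp}\,F(\pm z/\sqrt{\nu_\mp}).
\]
By the Hopf--Cole formula, $y_j+hF_j(z)$ solves $w_t+ww_x=\nu_jw_{xx}$. We have $F_j'>0$. On the \emph{constant side} of the edge $F_j$ decays like a Gaussian. On the \emph{fan side} $F_j-z$ has an expansion in negative powers of $z$.

Join these two solutions to each other, and to the constants $y_\pm$ outside the fan, by a partition of unity in $y$. Call the result $w$. Then $w_y\ge-Ch^2$.

The linearized Burgers operator in the variable $z$ is
\[
\mathsf H_j\alpha=-\nu_j\alpha_{zz}-\tfrac z2\alpha_z+(F_j\alpha)_z .
\]

\begin{lemma}\label{L21}
Let $k\ge2$ and let $g(z,\tau)$ be polynomial in $\tau$. Assume one of the following.
\begin{enumerate}
\item[(i)] $g$ decays rapidly on the constant side and is of type $|z|^{k-2}$ on the fan side.
\item[(ii)] $g$ is of type $|z|^{k-2}$ on the constant side and of some type $|z|^i$ on the fan side.
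\end{enumerate}
Then $(\p_\tau-\frac k2+\mathsf H_j)\alpha=g$ has a solution, polynomial in $\tau$, with the same behaviour as $g$.
\end{lemma}

\begin{proof}
Put $\mathsf K=\mathsf H_j-k/2$ and first let $g$ be independent of $\tau$. On powers of $z$, the leading part of $\mathsf K$ is $\frac12(z\p_z+2-k)$ on the fan side and $-\frac12(z\p_z+k)$ on the constant side. Each maps $|z|^i\,\mathbb R[\ln|z|]$ onto itself. So $\mathsf K\alpha=g$ has a formal solution of the type of $g$ at each end.

On the fan side, $\mathsf K\alpha=0$ has a solution $V_f$ of type $|z|^{k-2}$ and a solution of Gaussian growth. On the constant side it has a solution of type $|z|^{-k}$ and a solution $V_c\sim|z|^{k-1}e^{-z^2/4\nu_j}$. Borel's lemma and variation of constants turn each formal solution into a true solution on a half line.

In case (ii), continue the solution from the fan side. On the constant side it differs from a solution of the right type by a homogeneous solution, which is of type $|z|^{-k}$. In case (i), the two half-line solutions can be matched if $V_f$ and $V_c$ are independent. In both situations $\mathsf K$ is onto, and polynomials in $\tau$ follow by induction on the degree.

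It remains to treat (i) when $V_f=V_c=:V$. The range of $\mathsf K$ then has codimension at most one. The operator is symmetric for the weight $M=\exp\int_0^z(s/2-F_j)\,ds/\nu_j$. The function $MV$ grows polynomially on the constant side and is Gaussian on the fan side. Hence $\int MV\,\mathsf K\alpha\,dz=0$ for every $\alpha$ in the class, and $V$ is not in the range.

Thus each $g$ equals $\mathsf K\alpha+cV$. For the source $g\tau^i$, the function $\alpha\tau^i+cV\tau^{i+1}/(i+1)$ leaves a remainder of lower degree in $\tau$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{L22}
Let $0<y_*<y_-$. There is a smooth planar function $W^+(t,x_1)$, defined for large $t$, with these properties.
\begin{enumerate}
\item[(i)] $W^+=\Gamma(y_-)$ for $y\le y_*$.
\item[(ii)] For bounded $y$, $W^+-\Gamma(w)\in\cA^{2,2}$ and $t\cN_1(W^+)\in\cA^{6,6}$.
\item[(iii)] For $y\ge y_++1$, $W^+-\Gamma(y_+)$ is a finite sum of terms $x_1^{-n/2}(\ln x_1)^qf(t/x_1)$, with $n\ge2$ and $f$ smooth up to $0$. There $\cN_1(W^+)$ and its derivatives are $O(x_1^{-4}\ln^qx_1)$.
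\end{enumerate}
\end{lemma}

\begin{proof}
We improve the error $e=t\cN_1(W)$ by finitely many corrections in $\cA^{2,2}$. All cutoffs at $y_-$ are supported in $y>y_*$. For $W=\Gamma(w)$, with $\p_t$ taken at fixed $y$,
\[
e=\big(t\p_tw+(w-y)w_y\big)r-h^2w_{yy}Br+O(h^2w_y^2).
\]
This has outer order $\infty$ outside the fan. By Burgers' equation and \eqref{nu},
\begin{equation}\label{start}
e\in\cA^{1,2},\qquad l_j\cdot e\ \text{ has inner order $2$ at }y_j .
\end{equation}
Corrections in $\cA^{2,2}$ preserve \eqref{start}, because $l_j(A_1(W)-y)$ has inner order $1$.

An \emph{inner correction} is $h^k\alpha r_j+h^{k+1}\Psi^\perp$, cut off near $y_j$. Here $\alpha$ and $\Psi^\perp$ depend on $(z,\tau)$, $l_j\cdot\Psi^\perp=0$, and $\alpha=0$ if $k=1$. Modulo inner order $k+1$, it changes $e$ by
\begin{equation}\label{inner}
h^k\big[(A_1(\Gamma(y_j))-y_j)\p_z\Psi^\perp+\mathsf M\alpha\big],\qquad
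l_j\cdot\mathsf M\alpha=(\p_\tau-\tfrac k2+\mathsf H_j)\alpha .
\end{equation}
The operator $\mathsf M$ is a combination of $\p_\tau$, $1$, $z\p_z$, $F_j\p_z$, $F_j'$ and $\p_z^2$, so it preserves types. Products of two corrections have inner order at least $k+1$ in $e$.

To remove the inner coefficient of order $k$, we find $\alpha$ from the $l_j$ component and then $\Psi^\perp$ by one integration. For $k=1$ the choice $\alpha=0$ is consistent, by \eqref{start}. Now fix $6\ll k_2\ll n_1\ll k_1$ and proceed from left to right.

\emph{Step 1: the edge $y_-$.} Use Lemma \ref{L21}(i) and integrate $\p_z\Psi^\perp$ from $z=-\infty$. The corrections have outer order $\infty$ on the left and $2$ in the fan. We repeat this until the inner order of $e$ at $y_-$ is $k_1$.

\emph{Step 2: the fan.} Suppose that $e$ has outer order $n\ge2$ there. A correction $h^n\Psi(y,\tau)$ changes the coefficient $e^n$ by
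\[
\mathcal L\Psi=(\p_\tau-\tfrac n2)\Psi+(A_1(\Gamma)-y)\p_y\Psi+(dA_1\cdot\Psi)r .
\]
Differentiating $(A_1(\Gamma)-y)r=0$ gives $\mathcal L(\alpha r)=\big((\p_\tau+1-\frac n2)\alpha\big)r$.

Write $\Psi=\alpha r(y)+\Psi^\perp$ with $l(y)\cdot\Psi^\perp=0$. Modulo $r$, the equation $\mathcal L\Psi=-e^n$ is a regular linear system of ordinary differential equations in $y$ for the coefficients of $\Psi^\perp$ in $\tau$. Solve it with zero data at $y_-$. The $l$ component contains no derivative $\p_y\Psi^\perp$ and determines a polynomial $\alpha$.

At $y_-$ the solution has the type of $e^n$, so the inner order of $e$ there drops by at most one. At $y_+$, \eqref{start} shows that $e^n$ is of type $d^{1-n}$ and $l\cdot e^n$ is of type $d^{2-n}$. Hence $\Psi$ is of type $d^{2-n}$, and after the cutoff in $z$ the correction lies in $\cA^{2,2}$. We repeat this until the outer order in the fan is $n_1$.

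\emph{Step 3: the edge $y_+$.} Use Lemma \ref{L21}(ii) and integrate $\p_z\Psi^\perp$ from the fan side, where it is of type $|z|^{k-n_1}$. The corrections have outer order $n_1$ in the fan and $2$ on the right. We repeat this until the inner order at $y_+$ is $k_2$.

\emph{Step 4: the region $y>y_+$.} Let $g=t^{-1}h^ne^n$, extended by zero to $y<y_+$. It is homogeneous of degree $-1-n/2$ up to logarithms. Decompose it in the eigenbasis of $A_1(\Gamma(y_+))$, with eigenvalues $\lambda_i\le y_+$, and put
\[
\Psi_i(t,x_1)=\int_0^\infty g_i(t+s,x_1+\lambda_is)\,ds .
\]
Then $(\p_t+\lambda_i\p_1)\Psi_i=-g_i$. The function $\Psi$ has the form stated in (iii), and at $y_+$ it has the type of $e^n$. After the cutoff in $z$, it raises the outer order by one and lowers the inner order by at most one. Taking $n=2,\dots,5$ completes the proof.
\end{proof}

Reflection gives a profile $W^-$ for the $1$-wave. For a trivial fan we let $W^\pm$ be constant.

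\subsection{Viscous contact wave and the planar profile}
From now on $h=\sqrt\ep$. A bound holds \emph{with derivatives} if it persists under any product of $h\p_1$, $\p_2$ and $\p_3$.

We use the nonlinear diffusion wave of \cite{HMX}, but with data that are constant outside a compact set. Let $a=\beta\kappa/p_*$, and let $\Theta(t,z)$ solve
\[
\Theta_t+a\Theta_z^2=a\Theta\Theta_{zz}.
\]
Its initial value is smooth, lies between $\theta_*^-$ and $\theta_*^+$, and equals $\theta_*^\pm$ for $\pm z\ge1$.

This scalar equation is uniformly parabolic and has a global smooth solution between the same bounds \cite{LSU}. By comparison with $e^{Ct-|z|}$ and interior estimates, $\Theta-\theta_*^\pm$ and all its derivatives are $O(e^{-|z|})$ for $\pm z\ge0$ and $t\le T+1$. For $\pm z\ge1$ they vanish to infinite order at $t=0$, so they are $O(t^Ne^{-|z|})$ for every $N$.

With $z=x_1/h$ and $\rho_0=p_*/(R\Theta)$, set
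\[
\theta=\Theta,\qquad v=ha\Theta_z\be,\qquad
p=p_*+h^2\big[(2\mu+\lambda)a\Theta_{zz}-\rho_0(a^2\Theta_z^2+a\Theta_t)\big].
\]
Then $\p_t\rho_0+(\rho_0v_1)_x=0$ and $\rho_0Dv_1+p_x=\ep(2\mu+\lambda)v_{1xx}$. The terms of order $1$ in the first and last rows of \eqref{N} cancel.

Fix $c_0>0$ with $4c_0\le\min_\pm(\gamma R\theta_*^\pm)^{1/2}$, and put $\delta=2h/c_0$. We work on $\delta\le t\le T+\delta$, and $t=\delta$ will be the initial time. If $|y|\ge c_0/2$, then $|z|\ge1$ and $t\le2h|z|/c_0$. We may therefore cut this wave off to the middle states in $c_0/2\le|y|\le c_0$, at a cost $O(h^N)$ for every $N$. The resulting $W^c$ satisfies
\begin{equation}\label{rc}
\cR^c:=\cN_\ep(W^c)=\big(O(h^2),O(h^3),O(h^2)\big)\langle x_1/h\rangle^{-2},\qquad \operatorname{supp}\cR^c\subset\{|y|\le c_0\}.
\end{equation}
This holds with derivatives, and also after applying $\p_t$.

The planar profile $\bar W=(\bar P,\bar u\be,\bar\vt)$ is
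\[
\bar W=W^c\quad(|y|\le3c_0),\qquad \bar W=W^\pm(t/\ep,x_1/\ep)\quad(\pm y\ge3c_0),
\]
where $y_*=3c_0$ in Lemma \ref{L22}. We let $\bar U_0^\ep$ be the state with $W(\bar U_0^\ep)=\bar W(\delta)$. By Lemma \ref{L22}(iii), $\|\bar U_0^\ep-U_0^r\|\to0$.

\subsection{The three-dimensional corrector}
The disturbance $h\zeta$ moves the layers, and we follow them by a map $x\mapsto x+X(t,x)\be$. The pullback of a solution of \eqref{N} solves $\cN_\ep^X(W)=0$. Here $\cN^X_\ep$ is obtained by replacing each $\p_i$, including $\p_0=\p_t$, by
\[
\tilde\p_i=\p_i+\mathsf a_i\p_1,\qquad \mathsf a_i=-\frac{\p_iX}{1+\p_1X}.
\]

\begin{lemma}\label{L23}
There are smooth $X$ and $\Phi=(\Phi_P,\Phi_v,\Phi_\vt)$, supported in a fixed compact set, such that $X=O(h)$ in every $C^k$ and $X=0$ near $t=\delta$. Moreover, with derivatives,
\begin{gather}
|\Phi|\lesssim h,\qquad |\nabla\Phi_P|\lesssim h\ \text{ for }|y|\le3c_0,\label{Phi}\\
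(\bar W+\Phi)(\delta)=W(\bar U_0^\ep+h\zeta)+O(h^{11/4}),\label{Phi0}
\end{gather}
and $\cR:=\cN^X_\ep(\bar W+\Phi)$ equals $\cR'+(0,0,\cR'')$, where
\begin{equation}\label{res}
\|\cR'(t)\|\lesssim h^{11/4}t^{-1/2},\qquad \|\cR''(t)\|\lesssim h^{5/2},\qquad \operatorname{supp}\cR''\subset\{|y|\le c_0\}.
\end{equation}
\end{lemma}

\begin{proof}
The layers are now $y=0$ and the edges of the nontrivial fans. Choose $t_1>0$ so small that sound emitted from $\operatorname{supp}\zeta$ stays far from the waves for $t\le2t_1$. We improve
\[
e=\cN_\ep^X(\bar W+\Phi)-\cN_\ep(\bar W).
\]
For $t\le t_1$, $X$ will vanish and $\Phi$ will be supported away from $x_1=0$. There $\bar W$ is constant up to $O(h^2|\ln h|^q)$, and only outer expansions occur. For $t\ge t_1$ we use the classes $\cA^{k,n}$ with smooth parameters $(t,x')$.

\emph{Step 1: the outer problem.} Let $\mathcal L^r$ be the linearization of $\cN_0$ at $W^r=W(U^r)$, taken in each sector between the layers. Consider $\mathcal L^r\Phi^\circ=f$ with the jump conditions
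\begin{equation}\label{jump}
(A_1-y_j)[\Phi^\circ]=0\ \text{ at the edges},\qquad [\Phi^\circ_P]=[\Phi^\circ_{v_1}]=0\ \text{ at }y=0 .
\end{equation}
The data at $t=0$ are smooth and supported in $\operatorname{supp}\zeta$. The source is piecewise smooth and compactly supported. For $t\le t_1$ it is supported in the domain of influence of $\operatorname{supp}\zeta$. We claim that there is a piecewise smooth solution with compact support.

For $t\le t_1$ the coefficients are constant on the support. For $t\ge t_1$, the entropy $\Phi^\circ_\vt-\beta\Phi^\circ_P$ solves a transport equation. The remaining system, multiplied by $\operatorname{diag}(p^r/\gamma,\rho^r\mathbb I)$, is symmetric. Its spatial coefficient matrices are Lipschitz, since $v^r=0$ near $y=0$. Its time coefficient has a bounded time derivative. The energy method therefore gives an $L^2$ solution with finite propagation speed.

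In the coordinates $(\ln t,y,x')$ the coefficients depend only on $y$, apart from a factor $t$ in front of $\p_2,\p_3$. So all derivatives in $t$ and $x'$ are in $L^2$. Components whose characteristic speed differs from $y$ then gain a $y$ derivative from the equation, and \eqref{jump} holds.

The other components are $l\cdot\Phi^\circ$ where $\lambda_\pm=y$, and $\Phi^\circ_{v'}$ and the entropy at $y=0$. Each solves a transport equation tangent to the layers. By \eqref{nu}, its source involves only $f$, components of the first kind and their tangential derivatives. Induction on the number of $y$ derivatives proves the claim.

We may also allow $f$ to be of type $d^1$ at the layers. In that case we first solve formally in powers of $d$ and $\ln d$ on each side. At each power, the characteristic components solve linear ordinary differential equations in $t$, and the others follow by integration in $d$. Borel's lemma gives $\Phi^s$ of type $d^1$ with $f-\mathcal L^r\Phi^s$ flat at the layers. We then apply the claim to this source.

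\emph{Step 2: outer corrections.} Given $\Phi^\circ$, choose a smooth $X_n$ that vanishes for $t\le t_1$ and is independent of $x_1$ near each layer. We require that
\[
\Phi_n:=\Phi^\circ+X_n\p_1W^r\ \text{ is continuous at the edges},\qquad \p_tX_n=\Phi^\circ_{v_1}\ \text{ at }y=0 .
\]
Here $\p_1W^r$ is taken in each sector. The first condition can be met because $[\Phi^\circ]$ is parallel to $r_j$ and $[\p_1W^r]=\pm r_j/t$.

Join smooth extensions of the pieces of $\Phi_n$ by a partition of unity in $z$, and add $\Phi^s$ cut off to $|z|\ge1$. Add $h^n$ times this function to $\Phi$, and $h^nX_n$ to $X$. The linearization of $\cN_0^X$ in $(\Phi,X)$ is $\mathcal L^r(\Phi-X\p_1W^r)$, so the outer coefficient $e^n$ changes by $f$.

The change in $e$ has inner order $n$. Indeed, the only terms that could be larger contain $\p_1\Phi$ at an edge, $\p_1(\Phi_P,\Phi_{v_1})$ at $y=0$, or $(\Phi_{v_1}-\p_tX)\p_1\bar\vt$ at $y=0$. Each gains one order from \eqref{jump} and the choice of $X_n$.

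We apply this first with $n=1$ and $f=0$, and obtain $e\in\cA^{1,2}$. Its leading inner coefficients contain no $\ln h$. Near an edge,
\[
\bar W=W^r(y_j)+h\tilde Fr_j\quad\text{modulo inner order }2,\qquad \tilde F=t^{-1/2}F_j(t^{1/2}z),
\]
and $\p_y\Phi$ has inner order $1$. Hence the leading inner coefficient of $l_j\cdot e$ has the form $c_1(t,x')+c_2(t,x')\tilde F_z$. It tends to zero at both ends, since $e\in\cA^{1,2}$. As $\tilde F_z$ has the limits $0$ and $1$, it vanishes identically. Thus \eqref{start} holds at every edge.

\emph{Step 3: inner corrections.} Let $e\in\cA^{k,n}$ with $k\ge n-1\ge1$. We raise $k$ by one and keep $n$.

We need the following fact. Consider $\alpha_t=a_2\alpha_{zz}+a_1\alpha_z+a_0\alpha+g$ with $a_2\ge c>0$. Assume that $a_2$, $a_1/z$ and $a_0$ have expansions in nonnegative powers of $1/z$ at both ends. If $g$ is of type $|z|^i$ and vanishes for $t\le t_1$, then there is a solution with the same properties. Indeed, the coefficients of a formal solution solve linear ordinary differential equations in $t$. After Borel summation the remaining source decays rapidly. So does the remaining solution, by energy estimates with polynomial weights.

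At an edge we use $h^k\alpha r_j+h^{k+1}\Psi^\perp$, with $\alpha=0$ if $k=1$. The change in $te$ has the form \eqref{inner}, now with
\[
l_j\cdot\mathsf M\alpha=t\alpha_t+(\tilde F\alpha)_z+\big(c_3(t,x')-z\big)\alpha_z-t^{-1}\nu_j\alpha_{zz}.
\]
The coefficient $c_3$ comes from $\Phi_1$ and $X_1$. By \eqref{nu} there are no $x'$ derivatives. We solve for $\alpha$ and integrate $\p_z\Psi^\perp$ from $z=0$.

At the contact we take $z=x_1/h$. We add $h^k(V',S)$ to $(v',\vt)$ and $h^{k+1}(\Pi,V+V'\cdot\nabla'X_1)$ to $(P,v_1)$. The normal transport speed in $\cN_\ep^X$ is $ha\Theta_z$ modulo inner order $2$, and $\nabla P$ has inner order $1$. Put $D_0=\p_t+a\Theta_z\p_z$. The coefficients of $h^k$ in $e_{v'}$, $e_P/\gamma$, $e_\vt-\beta e_P$ and $e_{v_1}$ then change, respectively, by
\begin{align*}
&D_0V'-\mu\rho_0^{-1}V'_{zz}, && V_z+\dv'V'-a(\Theta S)_{zz},\\
&D_0S+V\Theta_z/\Theta-a(\Theta S)_{zz}, && R\Theta\,\Pi_z .
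\end{align*}
The first expression determines $V'$. The second, integrated from $z=0$, gives $V=a(\Theta S)_z$ plus a known function. The third is then a parabolic equation for $S$, and the fourth gives $\Pi$.

The functions $\alpha,V',S$ are of type $|z|^{k-n}$. Since $k+1\ge n$, the functions $\Psi^\perp,V,\Pi$ are of type $|z|^{k+1-n}$. So the outer order is preserved.

\emph{Step 4: assembly.} Starting from $e\in\cA^{1,2}$, we apply Step 3 twice, then Step 2 with $n=2$ and $f=-e^2$, then Step 3 once more. The error passes through
\[
\cA^{2,2},\qquad\cA^{3,2},\qquad\cA^{2,3},\qquad\cA^{3,3}.
\]
To choose the initial values, write $W(\bar U_0^\ep+h\zeta)-\bar W(\delta)=h\zeta_1+h^2\zeta_2+O(h^3|\ln h|^q)$. Take $\Phi_1(0)=\zeta_1$ and $\Phi_2(0)=\zeta_2-(2/c_0)\p_t\Phi_1(0)$. This gives \eqref{Phi0}.

The first outer correction satisfies \eqref{Phi} by \eqref{jump}. So does the contact correction with $k=1$, because $V'$, $S$ and $\Pi_z$ are bounded and independent of $h$. All other contributions to $\Phi$, and to $\nabla\Phi_P$ in $|y|\le3c_0$, lie in $\cA^{2,2}$. This proves \eqref{Phi}.

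Finally, add to $\Phi_{v_1}$ the function
\[
u^\sharp=-\gamma^{-1}\chi(x_1)\int_0^{x_1}\cR^c_P(t,s)\,ds,
\]
where $\chi\in C_c^\infty$ equals $1$ for $|x_1|\le c_0(T+1)$. By \eqref{rc}, $u^\sharp$ and $\p_tu^\sharp$ are $O(h^3)$ with derivatives, so \eqref{Phi} and \eqref{Phi0} persist.

This term cancels $\cR^c_P$. In the last row it produces a term $O(h^2\langle x_1/h\rangle^{-2})$ supported in $|y|\le c_0$; together with $\cR^c_\vt$, that term is $\cR''$. Its other contributions are $O(h^3t^{-1/2})$ in $L^2$. By Lemma \ref{L22}, the fans contribute $O(t^{-1/2}(\ep/t)^3|\ln h|^q)$ in $L^2$, and $\ep/t\lesssim h$. Since $e=O(h^3|\ln h|^q)$, we obtain \eqref{res}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We seek a solution of $\cN^X_\ep(W)=0$ in the form
\[
W=W^a+\varphi,\qquad W^a=\bar W+\Phi,\qquad \varphi=(\pi,\psi,\xi).
\]
Replace $(t,x)$ by $(t/\ep,x/\ep)$, keeping the same letters. The dissipation parameter becomes $1$, and
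\[
t_0\le t\le t_0+Th^{-2},\qquad t_0=2/(c_0h).
\]
We normalize the measure so that the cross section has area one. The difference of the equations for $W$ and $W^a$ is
\begin{equation}\label{per}
\begin{aligned}
&D\pi+\psi\cdot\tilde\nabla P^a+\gamma\widetilde\dv\psi-(\gamma-1)(G-G^a)=-\cR_P,\\
&D\psi+\psi\cdot\tilde\nabla v^a+R\theta\tilde\nabla\pi+R(\theta-\theta^a)\tilde\nabla P^a
-\frac{\tilde L\psi}\rho-\Big(\frac1\rho-\frac1{\rho^a}\Big)\tilde Lv^a=-\cR_v,\\
&D\xi+\psi\cdot\tilde\nabla\vt^a+(\gamma-1)\widetilde\dv\psi-(\gamma-1)(G-G^a)=-\cR_\vt .
\end{aligned}
\end{equation}
Here $D$, $G$ and $G^a$ are formed with $\tilde\p$, and $\cR$ has been multiplied by $\ep$.

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,c_0]$ and to $0$ on $[2c_0,\infty)$. Put
\[
b=h^{2\chi_0(|y|)},\qquad m=h+t^{-2/3},\qquad \bar D=\p_t+\bar u\p_1 .
\]
Since $\bar u=0$ where $b$ varies, and $t\ge t_0$,
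\begin{equation}\label{bm}
h^2\le b\le1,\quad \bar Db\le0,\quad |\p_tb|+|\nabla b|\lesssim mb,\quad m\lesssim h^{2/3},\quad \int m^2dt\lesssim1 .
\end{equation}
Section 2 gives the following description of $\bar W$.
\begin{enumerate}
\item[(A)] In $|y|\le c_0$ we have $b=h^2$. Moreover $\p_1^j\p_t^i(\bar\vt,\ \bar u/h,\ (\bar P-\ln p_*)/h^2)=O(h^{j+2i})$ and $\int\bar\theta_x^2\,dx_1\lesssim h$.
\item[(B)] In $c_0\le|y|\le3c_0$, $\bar W$ is locally constant.
\item[(C)] In $\pm y\ge3c_0$ we have $b=1$. First derivatives of $\bar W$ are $O(m)$ and higher ones are $O(m^2)$. For some $\omega\ge0$,
\[
(\bar P,\bar u,\bar\vt)_x=\omega\Big(\pm\frac\gamma{\bar c},1,\pm\frac{\gamma-1}{\bar c}\Big)+O(m^2),\qquad \bar D\bar W=\mp\bar c\,\bar W_x+O(m^2).
\]
\end{enumerate}
Indeed, by Lemma \ref{L22} the errors in (C) are $O(t^{-3/2}\ln^qt)$.

Let $Z=(\p_1,h^{-2}\p_2,h^{-2}\p_3)$. Its last two fields are the original tangential derivatives. By Lemma \ref{L23}, the following bounds hold and persist under every $Z^\alpha$:
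\begin{equation}\label{Ph2}
\begin{gathered}
|\Phi|+|\mathsf a|\lesssim h,\qquad|\nabla\Phi|\lesssim h^2,\\
|\nabla^2\Phi|+|\nabla\mathsf a|\lesssim h^3,\qquad |\nabla\Phi_P|\lesssim h^2\sqrt b .
\end{gathered}
\end{equation}
Write $\|f\|_k=\sum_{|\alpha|\le k}\|Z^\alpha f\|$, and define
\begin{align*}
\fe[\varphi]&=|\pi|+|\psi|+\sqrt b\,|\xi|+|\nabla\varphi|, &\cE&=\sum_{|\alpha|\le3}\|\fe[Z^\alpha\varphi]\|^2,\\
\fd[\varphi]&=|\nabla\pi|+|\nabla\psi|+\sqrt b\,|\nabla\xi|+|\nabla^2(\psi,\xi)|+m\,\fe[\varphi], &\cD&=\sum_{|\alpha|\le3}\|\fd[Z^\alpha\varphi]\|^2 .
\end{align*}
Our a priori assumption is
\begin{equation}\label{PA}
\cE(t)\le h^3 .
\end{equation}
Let $|f|_*=\sum_{|\alpha|\le3}\sup_{x_1}\|Z^\alpha f(x_1,\cdot)\|_{L^2_{x'}}$. The space $H^3$ on $(0,1)\times\mathbb T^2$ is an algebra, and it multiplies $H^k$ for $k\le3$. Summing over unit slabs, and integrating in $x_1$ for the last inequality, gives
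\begin{equation}\label{mult}
\|f\|_{L^\infty}\lesssim|f|_*,\qquad\|fg\|_3\lesssim|f|_*\|g\|_3,\qquad |f|_*^2\lesssim\|f\|_3\|\p_1f\|_3 .
\end{equation}
The product bound extends to products and smooth functions of such factors. Since $\|\varphi\|_3\lesssim h^{-1}\cE^{1/2}$, the assumption \eqref{PA} implies
\begin{equation}\label{sup}
|\varphi|_*\lesssim h .
\end{equation}

\begin{proposition}[Uniform a priori estimate]\label{P31}
There are $\ep_1,C_1>0$ such that the following holds for $\ep<\ep_1$. Let $\varphi\in C([t_0,\bar t];H^4)$, with $\nabla(\psi,\xi)\in L^2H^4$ and $\bar t\le t_0+Th^{-2}$, solve \eqref{per} and satisfy \eqref{PA}. Then
\[
\sup_{t_0\le t\le\bar t}\cE(t)+\int_{t_0}^{\bar t}\cD\,dt\le C_1\big(\cE(t_0)+h^{7/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the classical local theory, cf.\ \cite{MN}. For fixed $\ep$, there is a unique local solution in the stated class. It continues as long as the $H^4$ norm of the perturbation stays bounded and $\rho,\theta$ stay bounded away from zero.

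By \eqref{data} and \eqref{Phi0},
\[
\cE(t_0)^{1/2}\lesssim\|\varphi(t_0)\|_4\lesssim h^{-1}\big(c_*h^{5/2}+h^{11/4}\big).
\]
If $c_*$ and then $\ep_0$ are small, Proposition \ref{P31} improves \eqref{PA} to $\cE\le h^3/2$. By continuity, the solution exists on the whole interval and satisfies \eqref{sup}.

Return to the original variables, with initial time $0$. Since $X$, $\Phi$ and $\varphi$ are $O(h)$,
\[
W(U^\ep)(t,x)=\bar W\big(t+\delta,\,x_1+O(h)\big)+O(h).
\]
The function $W^r$ is the sum of a step in $\vt$ at $y=0$ and a Lipschitz function $W^\flat(y)$ that is constant for large $|y|$. By Section 2, up to $O(ht^{-1/2})$, $\bar W(t,x_1)$ is the sum of $W^\flat(x_1/t)$ and the smoothed step $\ln\Theta(t,x_1/h)$.

The shifts of $t$ and $x_1$ by $O(h)$ change $W^\flat(x_1/t)$ by $O(h/t)$. The shifted smoothed step differs from the step by $O(e^{-|x_1|/h})$, and the two coincide when $\theta_*^+=\theta_*^-$. Since $\rho=p/(R\theta)$, this proves \eqref{rate}.
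\end{proof}

\section{Proof of the Uniform a priori Estimate in Proposition \ref{P31}}

We first study the linear system
\begin{equation}\label{lin}
\begin{aligned}
\bar D\pi+\gamma\dv\psi+\bar P_x\psi_1-(\gamma-1)H&=f_1,\\
\bar D\psi+R\bar\theta\nabla\pi+(\bar u_x\psi_1+R\bar\theta\bar P_x\xi)\be-\bar\rho^{-1}L\psi&=f_2,\\
\bar D\xi+(\gamma-1)\dv\psi+\bar\vt_x\psi_1-(\gamma-1)H&=f_3,
\end{aligned}
\end{equation}
where $H=\kappa\Delta(\bar\theta\xi)/\bar p$. The entropy $\sigma=\xi-\beta\pi$ and the logarithmic density $\eta=\pi-\xi$ satisfy
\begin{align}
\bar D\sigma+(\bar\vt-\beta\bar P)_x\psi_1-\beta H&=f_3-\beta f_1,\label{sig}\\
\bar D\eta+\dv\psi+(\ln\bar\rho)_x\psi_1&=f_1-f_3 .\label{eta}
\end{align}
Write $\fe=\fe[\varphi]$ and $\fd=\fd[\varphi]$. By (A)--(C), the terms of order zero in \eqref{lin} are $O(m\fe)$, and
\begin{equation}\label{basic}
H=\frac{\kappa\bar\theta}{\bar p}\Delta\xi+O(m\fe),\qquad |\bar D\varphi|\lesssim\fd+|f|,\qquad |\bar D\bar W|+|\bar u_x|\lesssim m\sqrt b .
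\end{equation}
The symbol $\equiv$ denotes equality up to $O(\cS)$, where
\[
\cS=\int\Big[m\,\fe\,\fd+\fe\big(|f_1|+|f_2|+\sqrt b\,|f_3|\big)+\fd\,|f|\Big]dx .
\]
Note that $m^2\fe^2\le m\,\fe\,\fd$.

\subsection{Lower order estimates}
Put $\mathbf g=\kappa\beta(1-b)\nabla(\bar\theta\xi)/\bar p$ and
\[
\cE_1=\frac12\int\Big(\frac{\bar p}\gamma\pi^2+\bar\rho|\psi|^2+\frac{b\bar p}\beta\sigma^2\Big),\qquad \cE_2=\int\bar\rho\,\psi\cdot\mathbf g .
\]

\begin{lemma}\label{L41}
Solutions of \eqref{lin} satisfy
\[
\frac d{dt}(\cE_1-\cE_2)+c\big(\|\nabla\psi\|^2+\|\sqrt b\,\nabla\xi\|^2\big)\le C\|\nabla^2\xi\|^2+C\cS .
\]
\end{lemma}

\begin{proof}
By (A)--(C), $\bar D\ln\bar\rho+\bar u_x=O(m^2)$. Multiply the first two rows of \eqref{lin} by $\bar p\pi/\gamma$ and $\bar\rho\psi$, and \eqref{sig} by $b\bar p\sigma/\beta$. Using $-\int\bar p\dv(\pi\psi)=\int\bar p\bar P_x\pi\psi_1$, we get
\begin{equation}\label{E1}
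\frac{d\cE_1}{dt}\equiv\int\Big[\frac{\bar p\,\bar Db}{2\beta}\sigma^2-\mathfrak q+\psi\cdot L\psi+\bar pH(\beta\pi+b\sigma)\Big],
\end{equation}
where
\[
\mathfrak q=\bar\rho\bar u_x\psi_1^2-\frac{\bar p\,\bar D\bar\vt}2\Big(\frac{\pi^2}\gamma+\frac{b\sigma^2}\beta\Big)
+\bar p\Big(\bar P_x+\frac b\beta(\bar\vt-\beta\bar P)_x\Big)\sigma\psi_1 .
\]
The first term in \eqref{E1} is nonpositive, and $\int\psi\cdot L\psi\le-\mu\|\nabla\psi\|^2$. In region (A), $\mathfrak q=O(h^2\fe^2)$. In region (B), $\mathfrak q=0$. In region (C), since $\gamma\bar p=\bar\rho\bar c^2$,
\[
\mathfrak q=\omega\Big[\frac{\beta\bar p}2\pi^2+\bar\rho\Big(\psi_1^2\pm\bar c\,\sigma\psi_1+\frac{\bar c^2\sigma^2}2\Big)\Big]+O(m^2\fe^2)\ge-Cm^2\fe^2 .
\]
Next, $\beta\pi+b\sigma=b\xi+(1-b)\beta\pi$. Integrating by parts and using \eqref{bm},
\[
\int\bar pH(\beta\pi+b\sigma)\equiv-\kappa\int b\bar\theta|\nabla\xi|^2+J,\qquad J=-\int\bar p\,\mathbf g\cdot\nabla\pi .
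\]

The dissipation does not control $J$ where $b$ is small, so we cancel it with $\cE_2$. The field $\mathbf g$ is supported in $|y|\le2c_0$. By (A), (B) and \eqref{bm},
\[
|\mathbf g|\lesssim\fe,\qquad|\nabla\mathbf g|\lesssim|\nabla^2\xi|+m\fe,\qquad
\bar D\mathbf g=\frac{\kappa\beta(1-b)}{\bar p}\nabla(\bar\theta\bar D\xi)+O(m\fd).
\]
Insert the equation for $\psi$, and integrate by parts in the terms containing $L\psi$ and $\nabla(\bar\theta\bar D\xi)$. By \eqref{basic},
\[
\frac{d\cE_2}{dt}\equiv J-\frac{\kappa\beta}R\int(1-b)\dv\psi\,\bar D\xi+O(\|\nabla\psi\|\|\nabla^2\xi\|).
\]
The equation for $\xi$ turns this into
\[
\frac{d\cE_2}{dt}\equiv J+\frac{\kappa\beta(\gamma-1)}R\int(1-b)(\dv\psi)^2+O(\|\nabla\psi\|\|\nabla^2\xi\|).
\]
When we subtract it from \eqref{E1}, $J$ cancels and the term in $(\dv\psi)^2$ has a good sign. Young's inequality completes the proof.
\end{proof}

\subsection{First-order derivative estimates}
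Put
\[
\cE_3=\int\psi\cdot\nabla\pi,\qquad
\cE_4=\frac12\int\Big(\bar p|\nabla\eta|^2+\bar\rho|\nabla\psi|^2+\frac{\bar p}{\gamma-1}|\nabla\xi|^2\Big).
\]

\begin{lemma}\label{L42}
There are constants $\iota,K>0$ such that $\mathcal F[\varphi]=\cE_1-\cE_2+\iota\cE_3+K\cE_4$ is comparable to $\|\fe\|^2$, and solutions of \eqref{lin} satisfy
\[
\frac d{dt}\mathcal F[\varphi]+c\|\fd\|^2\le C\cS+K\int\bar p\,\nabla(f_1-f_3)\cdot\nabla\eta .
\]
\end{lemma}

\begin{proof}
We have $d\cE_3/dt\equiv\int(\bar D\psi\cdot\nabla\pi-\dv\psi\,\bar D\pi)$. Hence
\begin{equation}\label{E3}
\frac{d\cE_3}{dt}+c\|\nabla\pi\|^2\le C\big(\|\nabla\psi\|^2+\|\nabla^2(\psi,\xi)\|^2+\cS\big).
\end{equation}

For $\cE_4$, multiply the gradient of \eqref{eta} by $\bar p\nabla\eta$. Multiply the last two rows of \eqref{lin} by $-\bar\rho\Delta\psi$ and $-\bar p\Delta\xi/(\gamma-1)$. By \eqref{basic}, the terms with a derivative on a coefficient are bounded by
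\[
m\sqrt b\,|\nabla\varphi|^2+m|\nabla\varphi|(\fd+|f|)+m\,\fe\,\fd,
\]
whose integral is $O(\cS)$. Since $\eta+\xi=\pi$, we obtain
\[
\frac{d\cE_4}{dt}\equiv\int\Big[\bar p\,\nabla\pi\cdot(\Delta\psi-\nabla\dv\psi)-\Delta\psi\cdot L\psi-\kappa\bar\theta|\Delta\xi|^2+\bar p\,\nabla(f_1-f_3)\cdot\nabla\eta\Big].
\]
By antisymmetry, the first term integrates to $-\int\p_j\bar p\,\p_i\pi\,(\p_j\psi_i-\p_i\psi_j)$, which is $O(\cS)$. Thus
\begin{equation}\label{E4}
\frac{d\cE_4}{dt}+c\|\nabla^2(\psi,\xi)\|^2\le C\cS+\int\bar p\,\nabla(f_1-f_3)\cdot\nabla\eta .
\end{equation}
Combine Lemma \ref{L41}, \eqref{E3} and \eqref{E4}, with $\iota$ small and then $K$ large. This gives the inequality.

For the comparison, $\cE_1+\cE_4$ is comparable to $\|\fe\|^2$. By (A),
\[
\|(1-b)\bar\theta_x\xi\|^2\lesssim h\|\xi\|\|\p_1\xi\|\le\|\sqrt b\,\xi\|\|\nabla\xi\| .
\]
Hence $|\cE_2|+|\cE_3|\le\frac12\cE_1+C\cE_4$, and it suffices to take $K$ large.
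\end{proof}

\subsection{Higher derivatives and nonlinear terms}

\begin{lemma}\label{L43}
Let $\varphi$ be as in Proposition \ref{P31} and let $|\alpha|\le3$. Then $Z^\alpha\varphi$ solves \eqref{lin} with the source $f^\alpha-Z^\alpha\cR$, where
\begin{gather}
\|f^\alpha_1\|+\|f^\alpha_2\|+\|\sqrt b\,f^\alpha_3\|\lesssim m\cD^{1/2},\qquad \|f^\alpha_3\|\lesssim m(\cD^{1/2}+\cE^{1/2}),\label{f1}\\
\Big|\int\bar p\,\nabla(f_1^\alpha-f_3^\alpha)\cdot\nabla Z^\alpha\eta\Big|\lesssim m\,\cE^{1/2}\cD^{1/2}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
Call $g$ \emph{admissible} if $\|g\|_3\lesssim m\cD^{1/2}$. Factors written $O(\cdot)$ are measured as multipliers of $\|\cdot\|_3$. By \eqref{mult} and $m^2\cE\le\cD$, the following are admissible, also after multiplication by a factor $O(1)$:
\begin{enumerate}
\item[(a)] $O(m)$ times $\nabla\pi$, $\nabla\psi$, $\nabla^2\psi$ or $\nabla^2\xi$;
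\item[(b)] $O(m^2)$ times $\pi$, $\psi$ or $\nabla\xi$;
\item[(c)] $\mathsf c\nabla\xi$ and $m\mathsf c\,\xi$, if $\mathsf c$ and its $Z$ derivatives are pointwise $O(m\sqrt b)$;
\item[(d)] $\p_i\xi\,\p_j\xi$.
\end{enumerate}
For (d) we use \eqref{PA} and $\cE\le h^{-2}\cD$:
\[
|\nabla\xi|_*\|\nabla\xi\|_3\lesssim\cE^{3/4}\cD^{1/4}\le h^{-1/2}\cE^{1/2}\cD^{1/2}\le h\cD^{1/2}.
\]

We now compare \eqref{per} with \eqref{lin}, using \eqref{Ph2} and \eqref{sup}. We have
\[
D=\bar D+\bw\cdot\nabla,\qquad \bw=\Phi_v+\psi+\Big(\mathsf a_0+\sum_iv_i\mathsf a_i\Big)\be=O(h).
\]
The coefficients of $\nabla\pi$, $\nabla\psi$ and $\nabla^2\psi$ outside $G-G^a$ differ from those in \eqref{lin} by $O(h)$. This gives terms (a). The bound $\tilde\nabla W^a-\nabla\bar W=O(m^2)$ gives terms (b). Further,
\[
(\theta-\theta^a)\tilde\nabla P^a-\bar\theta\xi\nabla\bar P=O(h)\bar P_x\xi+O(1)\xi\nabla\Phi_P
\]
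is of kind (c). Since $|\tilde Lv^a|\lesssim m^2\sqrt b$, also after applying $Z^\alpha$, the term containing $\tilde Lv^a$ is of kinds (b) and (c).

For the heat term,
\[
G-G^a=\frac\kappa p\tilde\Delta\big(\bar\theta e^{\Phi_\vt}(e^\xi-1)\big)+O(m)\nabla\psi+(e^{-\pi}-1)G^a,\qquad G^a=O(m^2).
\]
The last two terms are of kinds (a) and (b). Up to factors $O(1)$, the first differs from $H$ by the terms
\begin{gather*}
h\nabla^2\xi,\qquad(h\bar\theta_x,\ \nabla\Phi,\ \nabla\mathsf a)\nabla\xi,\qquad \p_i\xi\,\p_j\xi,\\
(h\bar\theta_{xx},\ \bar\theta_x\nabla\Phi,\ \bar\theta_x\nabla\mathsf a,\ \nabla^2\Phi,\ |\nabla\Phi|^2)\,\xi .
\end{gather*}
These are of kinds (a), (b), (d) and (c).

The only term left is $\bw\cdot\nabla\xi$, in the last row. By \eqref{mult}, and because $b$ varies by a bounded factor on unit slabs,
\[
\|\bw\cdot\nabla\xi\|_3\lesssim h\cE^{1/2},\qquad \|\sqrt b\,Z^\alpha(\bw\cdot\nabla\xi)\|\lesssim h\cD^{1/2}.
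\]
The fields $Z_2,Z_3$ commute with \eqref{lin}. By (A)--(C), the commutators with $Z_1$ consist of terms (a)--(c), with $\varphi$ replaced by $Z^{\alpha'}\varphi$ and $|\alpha'|\le2$. This proves \eqref{f1}.

For \eqref{f2}, the heat terms cancel in the difference:
\[
f_1^0-f_3^0=-\bw\cdot\nabla\eta-\psi\cdot(\tilde\nabla\ln\rho^a-\nabla\ln\bar\rho)-(\widetilde\dv-\dv)\psi .
\]
The gradients of the last two terms are admissible. We have $\|\nabla^2\eta\|_2\lesssim\cD^{1/2}$ and $\|\nabla\eta\|_3\lesssim\cE^{1/2}$. So the gradient of the commutator of $Z^\alpha$ with \eqref{eta} is $O(m\cD^{1/2})$ in $L^2$. For the first term, write
\[
\nabla Z^\alpha(\bw\cdot\nabla\eta)=\bw\cdot\nabla(\nabla Z^\alpha\eta)+[Z^\alpha,\bw]\cdot\nabla(\nabla\eta)+Z^\alpha(\nabla\bw\cdot\nabla\eta).
\]
The middle term is $O(h\|\nabla^2\eta\|_2)$ in $L^2$. Since $\nabla\bw=O(1)\nabla\psi+O(hm)$, the last term has $L^2$ norm at most
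\[
C(\cD^{1/2}+hm)\cE^{1/2}\lesssim m\cD^{1/2}.
\]
In the first term we integrate by parts, using $\|\dv(\bar p\bw)\|_{L^\infty}\lesssim\cD^{1/2}+hm$. Its contribution is at most $C(\cD^{1/2}+hm)\cE\lesssim m\cE^{1/2}\cD^{1/2}$. This proves \eqref{f2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P31}]
Apply Lemma \ref{L42} to $Z^\alpha\varphi$ for $|\alpha|\le3$. At top order this is justified by Friedrichs mollifiers. The sum $\mathcal F=\sum\mathcal F[Z^\alpha\varphi]$ is comparable to $\cE$. Lemma \ref{L43} gives
\[
\mathcal F'+c\cD\le C\big(m\cE^{1/2}\cD^{1/2}+m\cD+n_1\cE^{1/2}+n_2\cD^{1/2}\big),
\]
where
\[
n_1=\|\cR'\|_4+h\|\cR''\|_3+\|\nabla\cR''\|_3,\qquad n_2=\|\cR\|_3 .
\]
We have used that $b=h^2$ on the support of $\cR''$.

The rescaling multiplies the $L^1_tL^2_x$ norm of a residual by $h^{-1}$ and leaves its $L^2_tL^2_x$ norm unchanged. The rescaled gradient gains a factor $h$, because \eqref{res} holds with derivatives. Hence $\int n_1dt\lesssim h^{7/4}$ and $\int n_2^2dt\lesssim h^5$.

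Since $m$ is small, Young's inequality gives
\[
\mathcal F'+\tfrac c2\cD\le C\big(m^2\mathcal F+n_1\mathcal F^{1/2}+n_2^2\big).
\]
Gronwall's inequality and \eqref{bm} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Shrink $d_0$ so that $\mathcal O$ meets no other layer. Write $\sup_{\mathcal O}|U-U^r|=Mh$. We may assume $M\le1$.

We first bound $\nabla v$. The entropy $s=\frac R{\gamma-1}\ln\theta-R\ln\rho$ satisfies
\[
\p_t(\rho s)+\dv(\rho sv)-\ep\kappa\Delta\ln\theta\ge\ep\,\theta^{-1}\,\mathbb S:\nabla v .
\]
The Lipschitz solution $U^r$ conserves entropy in $\mathcal O$. Testing with $\chi_1^2$, for a fixed cutoff $\chi_1(t,x_1)$, therefore gives $\ep\iint\chi_1^2\,\mathbb S:\nabla v\lesssim h$.

The quantity $\mathbb S:\nabla v$ controls the square of the trace-free symmetric part of $\nabla v$. For a compactly supported field, that part controls the full gradient in $L^2$, by integration by parts. Applying this to $\chi_1v$, we get
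\begin{equation}\label{gradv}
\|\chi_1\nabla v\|_{L^2(\mathcal O)}\lesssim h^{-1/2}.
\end{equation}

Let $\mathbf U$ be the conserved variables and $\mathbf F$ their Euler flux in the $x_1$ direction. Let $l$ be the left eigenvector of $d\mathbf F$ at the edge for the eigenvalue $y_0$. Normalize it by $l\cdot\p_y\mathbf U^r=1$ on the fan side.

After integration in $x'$, the viscous flux in the $x_1$ direction is $\ep\p_1\mathbf H(\mathbf U)$, plus $\ep(\mu-\lambda)v'\cdot\nabla'v_1$ in the energy component. Here
\[
\mathbf H=\Big(0,\ (2\mu+\lambda)v_1,\ \mu v',\ \kappa\theta+\tfrac{2\mu+\lambda}2v_1^2+\tfrac\mu2|v'|^2\Big).
\]
By \eqref{nu}, $l\cdot\p_1\mathbf H(\mathbf U^r)$ jumps by $\pm\nu/t$ across the edge.

Let $\Xi=\chi(t)f((x_1-y_0t)/h)$, where $f\in C_c^\infty(\mathbb R)$ has $f(0)=1$, and $\chi\in C_c^\infty(t',t'')$ is nonnegative and nonzero. Choose $\chi_1=1$ on $\operatorname{supp}\Xi$. Test the difference of \eqref{NS} and the Euler equations with $\Xi\,l$. The inviscid terms are
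\[
\iint\chi'f\,l\cdot(\mathbf U-\mathbf U^r)+\p_1\Xi\ l\cdot\big(\mathbf F(\mathbf U)-\mathbf F(\mathbf U^r)-y_0(\mathbf U-\mathbf U^r)\big).
\]
They are $O(Mh^2)$, because $\operatorname{supp}\Xi$ has width $O(h)$ and $l(d\mathbf F-y_0)=O(h)$ there.

By \eqref{gradv}, the term containing $v'\cdot\nabla'v_1$ is at most
\[
C\ep\cdot h^{-1}\cdot Mh\cdot h^{1/2}\cdot h^{-1/2}=CMh^2 .
\]
The remaining viscous term is
\begin{align*}
\ep\iint\p_1^2\Xi\ l\cdot\mathbf H(\mathbf U)
&=\ep\iint\p_1^2\Xi\ l\cdot\mathbf H(\mathbf U^r)+O(Mh^2)\\
&=\pm\nu h^2\int\frac{\chi(t)}t\,dt+O(h^3+Mh^2).
\end{align*}
Therefore $\nu\int\chi(t)t^{-1}dt\le C(M+h)$. For small $\ep$ this gives $M\ge c$, which proves the theorem.\qed

\end{document}
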